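# Energy-conserving time-dependent condensation of bosonic potassium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the nonlinear boson diffusion equation (NBDE) so that particle number and energy are both conserved at all times, and solve it exactly for constant and for energy-dependent diffusion coefficients. The final temperature and the condensate-initiation time then follow from the initial state and one collision rate. We prove that after a sufficiently deep quench the condensate appears at a unique finite time and grows monotonically, with increasing entropy, to its equilibrium value. The earlier fixed-temperature solution is shown to overshoot this value. For a smooth energy cut, the condensate fraction is an elementary function of time. With the parameters of the Cambridge $^{39}$K experiment, the initiation time is $0.21(8)$ times the relaxation time.

## 1 Introduction

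An isolated Bose gas that is quenched below its critical energy must build a condensate and a thermal tail at fixed particle number and energy. Both processes have been resolved in time for $^{39}$K in an optical box [1]. In that experiment, the temperature read off from the low-energy modes falls during thermalization, while the temperature read off from the peak of the energy spectrum rises.

Quantum kinetic theories describe condensate growth numerically [2,3]. For the Boltzmann–Nordheim equation, condensation in finite time has been proved [4,5], but without an explicit growth curve.

Explicit distributions are available for Wolschin's nonlinear boson diffusion equation (NBDE) with constant coefficients [6–8]. They were applied to sodium in Ref. [9], and to the potassium data by Kabelac and Wolschin [10]. There the temperature is held at its final value, energy is not conserved, and the initiation time is taken from the data. The time-dependent chemical potential is inserted into solutions derived for fixed $\mu$, a procedure whose incorporation into the equation itself was posed as a problem in Ref. [8]. Larsson and Wolschin [11] later introduced energy-dependent coefficients and solved the equation numerically.

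In this work we formulate an NBDE with both conservation laws built in. For any energy dependence of the diffusion coefficient, it reduces to a linear equation and two algebraic conditions. We solve it for three types of quench, from the initial state through the onset of condensation to equilibrium. The main results are the condensate fraction (21), its strict monotonicity (22), the entropy inequality (25), and the elementary growth law (26) with the initiation time (27). To our knowledge, no exact solution of the NBDE with these properties has been given before.

## 2 The model

We set $\hbar=k_\mathrm{B}=1$ and take the density of states $g(\epsilon)=\epsilon^{k-1}$ with $k>1$, absorbing its prefactor into the extensive quantities. A three-dimensional box has $k=3/2$ and a harmonic trap has $k=3$. The general NBDE [10] can be written as

$$\partial_t n=\partial_\epsilon\big[D\,\partial_\epsilon n-v\,n(1+n)\big].\tag{1}$$

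With $v=-D/T$ and fixed $T$, it describes atoms in contact with a heat bath. In an isolated gas the collision partners belong to the same cloud, so whatever they take up must be returned. We therefore consider, for $\epsilon>\mu(t)$,

$$\partial_t n=\partial_\epsilon\Big[D\Big(\partial_\epsilon n+\frac{n(1+n)}{T}\Big)\Big]-\Big[\dot\mu+(\epsilon-\mu)\frac{\dot T}{T}\Big]\partial_\epsilon n ,\tag{2}$$

where $\mu(t)$, $T(t)$ and the condensate number $N_\mathrm c(t)$ are unknowns, fixed by

$$N=N_\mathrm c+\int_0^\infty g\,n\,d\epsilon,\qquad E=\int_0^\infty g\,\epsilon\,n\,d\epsilon,\qquad \mu\le0,\quad N_\mathrm c\ge0,\quad \mu N_\mathrm c=0.\tag{3}$$

As in Refs. [7,8], the boundary condition is imposed at the singularity: $n\simeq T/(\epsilon-\mu)$ for $\epsilon\downarrow\mu$. Thus $\mu$ and $T$ are the position and the residue of the pole, and they are well defined out of equilibrium.

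The last term in Eq. (2) is our model assumption. It is the only drift that carries a Bose–Einstein distribution along when $\mu$ and $T$ change. Near equilibrium it is $n(1+n)$ times a linear function of $\epsilon$, the bosonic form of the restoring terms used in conserving collision models [12,13]. Fixing such a drift by a constraint is also the idea of the Gaussian thermostat [14].

Equation (2) remains within the class (1). It corresponds to the self-consistent drift coefficient

$$v=-\frac DT+\frac{1}{n(1+n)}\Big\{\Big[\dot\mu+(\epsilon-\mu)\frac{\dot T}T\Big]n+\frac{\dot T}{T}\int_\epsilon^\infty n\,d\epsilon'\Big\}.\tag{4}$$

To solve it, we write

$$x=\frac{\epsilon-\mu}{T},\qquad D=\gamma\,T^2d(x),\qquad s=\int_0^t\gamma\,dt',\qquad n(\epsilon,t)=\nu(x,s).$$

The rate $\gamma(t)>0$ only sets the clock, and we assume $s\to\infty$ for $t\to\infty$. Constant $D$ corresponds to $d=1$ and $\gamma=D/T^2$. From here on, primes on functions denote $x$-derivatives. By the chain rule the last term of Eq. (2) cancels, leaving

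$$\partial_s\nu=\big[d\,(\nu'+\nu+\nu^2)\big]',\tag{5}$$

which contains neither $\mu$ nor $T$.

Now let $W=\exp(-\int_x^\infty\nu\,dy)$. Then $\nu=W'/W$, $\partial_s\nu=(\partial_sW/W)'$ and $\nu'+\nu+\nu^2=(W''+W')/W$. With vanishing flux at infinity, Eq. (5) becomes

$$\partial_sW=d(x)\,(W''+W'),\qquad W(0,s)=0,\quad W(\infty,s)=1 .\tag{6}$$

This equation is linear for every $d(x)$. The transformation is that of Cole and Hopf. It was used for $d=1$ in Refs. [6–8], and for $d=x$ by Cañizo, Carrillo, Laurençot and Rosado [15] in their treatment of the two-dimensional Bose gas.

It is convenient to use $P=e^xW'$ and $q=-P'$, so that $P=\int_x^\infty q\,dy$ and $W=\int_0^xe^{-y}P\,dy$. Equation (6) reads $\partial_sW=-d\,e^{-x}q$. Two integrations show that it holds if $q$ decays at infinity and solves

$$\partial_sq=\big[e^x(d\,e^{-x}q)'\big]',\qquad d\,q\,\big|_{x=0}=0 .\tag{7}$$

Since $(W+W')'=-e^{-x}q$, the distribution is

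$$\nu=\frac1{e^{\psi}-1},\qquad e^{\psi}=e^x\,\frac{1+\int_x^\infty e^{-y}q\,dy}{\int_x^\infty q\,dy}.\tag{8}$$

## 3 Energy quench and thermalization

The evolution starts from the values before the quench, $T(0)=T_\mathrm i$ and $\mu(0)=\mu_\mathrm i<0$. A sharp cut removes all atoms above $\epsilon_\mathrm i>0$. With $c=(\epsilon_\mathrm i-\mu_\mathrm i)/T_\mathrm i$ and $\kappa=1/(e^c-1)$, it gives

$$W(x,0)=\min\{1,(1+\kappa)(1-e^{-x})\},\qquad q(x,0)=(1+\kappa)\,\delta(x-c).$$

We treat three cases.

**Case A: sharp cut, $d=1$.** Equation (7) is $\partial_sq=q''-q'$, and the method of images yields

$$q=\frac{\kappa}{\sqrt{\pi s}}\exp\Big(\frac{x+c}2-\frac s4-\frac{x^2+c^2}{4s}\Big)\sinh\frac{cx}{2s}.\tag{9}$$

The integrals in Eq. (8) are then error functions. As a function of $x$ and $s$, this is the profile obtained in Refs. [7,8] for equal initial and final temperatures. Here it describes cooling, with no series expansion.

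**Case B: sharp cut, $d=x$.** The diffusion coefficient $D=\gamma T(\epsilon-\mu)$ rises linearly with energy, and $\partial_sq=xq''+(2-x)q'-q$. The solution is

$$q=\kappa B\,e^{-\vartheta(x+c)}F(Bx),\qquad \vartheta=\frac1{e^s-1},\qquad B=c\,\vartheta(1+\vartheta),\tag{10}$$

with $F(z)=\sum_{j\ge0}z^j/[j!(j+1)!]=I_1(2\sqrt z)/\sqrt z$. It is verified by substitution, using $zF''+2F'=F$ and $\partial_s\vartheta=-\vartheta(1+\vartheta)$. Termwise integration gives $P(0,s)=(1+\kappa)(1-e^{-c(1+\vartheta)})$. For $s\to0$ this weight tends to $1+\kappa$ and concentrates at $x=c$, as required.

**Case C: smooth cut, $d=x$.** In the experiment the cut is not sharp in energy, because the trap depth limits only the momentum component normal to the walls [1]. The function $W=1-e^{-Ax}$ solves Eq. (6) if $\partial_sA=A-A^2$. Hence

$$n=\frac{A}{e^{A(\epsilon-\mu)/T}-1},\qquad \frac1A=1-\Big(1-\frac1{A_\mathrm i}\Big)e^{-s},\qquad A_\mathrm i>1,\tag{11}$$

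and $q=A(A-1)e^{-(A-1)x}$. At $t=0$ this distribution has the same pole as the gas before the quench, but it falls off on the scale $T_\mathrm i/A_\mathrm i$. Its shape is a singular counterpart of the fundamental solution in Ref. [15].

**A common property.** Define $w=q/P$ and $h=d\,w/x$. In all three cases and for every $s>0$,

$$h>0,\qquad h\ \text{and}\ w\ \text{are nondecreasing in }x.\tag{12}$$

To see this, we use a standard fact from reliability theory [16]. If $\phi>0$ is integrable and log-concave, then $\phi(z)/\int_z^\infty\phi$ is nondecreasing. Indeed, its inverse is the integral over $z'>0$ of $\phi(z+z')/\phi(z)$, which is nonincreasing in $z$.

In case A, take $z=x^2$ and $\phi=q/x$. The product formula for $\sinh$ gives

$$\phi\propto e^{\sqrt z/2-z/(4s)}\prod_{j\ge1}\Big(1+\frac{c^2z}{(2\pi js)^2}\Big),$$

and each factor is log-concave in $z$. So $h=2\phi/\int_z^\infty\phi$ is nondecreasing, and so is $w=xh$.

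In case B, $F(z)=\prod_l(1+4z/j_l^2)$, where $j_l$ are the positive zeros of the Bessel function $J_1$. So $q$ is log-concave in $x$, and $h=w$ is nondecreasing. In case C, $h=w=A-1$. This proves (12).

Because $(W''+W')/W=-w\nu$, we have

$$\nu'=-\nu(1+\nu+w),\qquad \partial_s\nu=-(xh\nu)',\qquad \psi'=1+\frac{w}{1+\nu}.\tag{13}$$

Thus $\nu$ is strictly decreasing, and $\psi$ is strictly convex with $\psi(0)=0$ and $\psi'>1$. In particular $\nu<1/(e^x-1)$. The flux $xh\nu$ is bounded at $x=0$ and decays at least exponentially, so the partial integrations below have no boundary terms.

**Chemical potential and temperature.** Put $m=-\mu/T$ and

$$M_p(m,s)=\int_0^\infty y^p\,\nu(m+y,s)\,dy .$$

We write $\langle\cdot\rangle_p$ for the average with weight $y^p\nu(m+y,s)$. By Chebyshev's inequality, two nondecreasing functions have nonnegative covariance. In particular, the average of a nondecreasing function does not decrease when $p$ is raised.

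The conditions (3) become $N-N_\mathrm c=T^kM_{k-1}$ and $E=T^{k+1}M_k$, that is,

$$N-N_\mathrm c=E^{k/(k+1)}R(m,s),\qquad R=M_{k-1}M_k^{-k/(k+1)} .\tag{14}$$

For $m>0$, the numbers $(k-1)M_{k-2}$, $kM_{k-1}$ and $(k+1)M_k$ are the first three moments of the positive measure $-y^{k-1}d\nu$. The Schwarz inequality therefore gives

$$\Delta\equiv\frac{(k+1)M_k}{kM_{k-1}}-\frac{kM_{k-1}}{(k-1)M_{k-2}}>0 .\tag{15}$$

Since $\partial_mM_p=-pM_{p-1}$, this is equivalent to $\partial_mR<0$. The argument also applies to the sharp cut at $s=0$ for $m<c$.

For any $L>0$ we have $M_{k-1}\le\nu(m,s)L^k/k+M_k/L$. Choosing $L^{k+1}=M_k/\nu(m,s)$ gives $R\le2\,\nu(m,s)^{1/(k+1)}$, so $R\to0$ for $m\to\infty$.

Hence the conditions (3) have exactly one solution at each time, and it is continuous in $s$. If $E^{k/(k+1)}R(0,s)>N$, then $N_\mathrm c=0$ and $m>0$ is the unique root of Eq. (14). Otherwise $m=0$, and Eq. (14) gives $N_\mathrm c$.

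The temperature falls at all times. For $m>0$, Eq. (13) gives $\partial_sM_p=pM_{p-1}\langle xh\rangle_{p-1}$. Differentiating the two conservation laws and eliminating $dm/ds$, we obtain

$$\Delta\,\frac{d\ln T}{ds}=\langle xh\rangle_{k-2}-\langle xh\rangle_{k-1}<0,\tag{16}$$

because $xh$ is strictly increasing. For $m=0$,

$$\partial_s\ln M_p=p\,\langle h\rangle_p,\qquad \frac{d\ln T}{ds}=-\frac{k}{k+1}\langle h\rangle_k<0 .\tag{17}$$

**Late times.** Let $W_\mathrm{eq}=1-e^{-x}$. We measure the moments at $m=0$ in units of their equilibrium values,

$$i_p(s)=\frac{M_p(0,s)}{\Gamma(p+1)\zeta(p+1)}=-\frac{p}{\Gamma(p+1)\zeta(p+1)}\int_0^\infty x^{p-1}\ln W\,dx .\tag{18}$$

For $d=1$, the difference $W-W_\mathrm{eq}$ is propagated by the Green's function

$$G(x,y,s)=\frac1{\sqrt{\pi s}}\exp\Big(\frac{y-x}2-\frac s4-\frac{x^2+y^2}{4s}\Big)\sinh\frac{xy}{2s}.$$

Since $\sinh z\le ze^z$, $G$ is bounded by its own large-$s$ form $xy\,e^{(y-x)/2-s/4}/(2\sqrt\pi\,s^{3/2})$. Dominated convergence then gives

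$$\frac W{W_\mathrm{eq}}-1\simeq\frac{\eta\,x}{2\sinh(x/2)},\qquad \eta=\frac{C\,e^{-s/4}}{2\sqrt\pi\,s^{3/2}},\qquad C=\int_0^\infty ye^{y/2}\,[W(y,0)-W_\mathrm{eq}(y)]\,dy .\tag{19}$$

The same bound allows us to insert this into Eq. (18). We use $\int_0^\infty x^p\,dx/[2\sinh(x/2)]=(2^{p+1}-1)\Gamma(p+1)\zeta(p+1)$. In case A the integral in Eq. (19) is $C=2c/\sinh(c/2)$.

In case B, Eq. (10) shows that $P(0,s)\to1$ and $q\simeq\kappa c\,e^{-s}$. From $F(z)\le e^z$ we also get $q\le\mathrm{const}\cdot e^{x/2-s}$ for large $s$. Therefore $W-W_\mathrm{eq}=\int_s^\infty xe^{-x}q\,ds'\simeq\kappa c\,e^{-s}xe^{-x}$, again with an integrable bound. Case C is integrated directly. Altogether,

$$1-i_p\simeq p\,(2^{p+1}-1)\,\eta\ \ \text{(A)},\qquad 1-i_p\simeq p\,\kappa c\,e^{-s}\ \ \text{(B)},\qquad i_p=A^{-p}\ \ \text{(C)}.\tag{20}$$

In each case $i_p\to1$, and $\nu$ tends to the Bose–Einstein profile.

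## 4 Time-dependent condensate formation

The conserved quantities define $T_\mathrm f$ and $f$ through

$$E=\Gamma(k+1)\zeta(k+1)\,T_\mathrm f^{k+1},\qquad (1-f)N=\Gamma(k)\zeta(k)\,T_\mathrm f^{k}.$$

For $f>0$ these are the equilibrium temperature and condensate fraction. Equation (14) now gives

$$\frac{N_\mathrm c(t)}{N}=\max\{0,\ 1-(1-f)\rho(s)\},\qquad \rho=i_{k-1}\,i_k^{-k/(k+1)} .\tag{21}$$

While a condensate is present, $T=T_\mathrm f\,i_k^{-1/(k+1)}$. From Eqs. (12) and (17),

$$\partial_s\ln\rho=(k-1)\langle h\rangle_{k-1}-\frac{k^2}{k+1}\langle h\rangle_k\le-\frac{\langle h\rangle_k}{k+1}<0 .\tag{22}$$

So $\rho$ decreases strictly, and by Eq. (20) its limit is 1. Moreover $(1-f)\rho(0)>1$, because $\mu_\mathrm i<0$ and $R$ decreases with $m$.

It follows that, in all three cases, **a condensate forms if and only if $f>0$. It appears at the unique time $0<\tau_\mathrm{ini}<\infty$ at which $\rho=1/(1-f)$, and $N_\mathrm c/N$ then increases strictly towards $f$, while $T$ decreases to $T_\mathrm f$.**

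For the sharp cut, Eq. (20) gives the approach to equilibrium, including the prefactors:

$$f-\frac{N_\mathrm c}N\simeq\frac{1-f}{k+1}\times
\begin{cases}
\big[(k^2+1)2^k-1\big]\dfrac{c}{\sqrt\pi\,\sinh(c/2)}\;s^{-3/2}e^{-s/4}&\text{(A)},\\[3mm]
\dfrac{c}{e^c-1}\;e^{-s}&\text{(B)}.
\end{cases}\tag{23}$$

The asymptotic relaxation time is thus $4T_\mathrm f^2/D$ for constant $D$. It is $1/\gamma$ for linearly rising $D$ with constant $\gamma$.

**Comparison with fixed temperature.** In Ref. [10] the condensate fraction is computed with $d=1$, $\mu=0$ and $T\equiv T_\mathrm f$, so that $N_\mathrm c/N=1-(1-f)\,i_{k-1}$. Equation (19) applies to this problem too. Now $W(y,0)=1$ for $y>c_\mathrm f=\epsilon_\mathrm i/T_\mathrm f$, and $0\le W(y,0)\le1$ below the cut. Hence

$$\frac{N_\mathrm c}N-f\simeq(1-f)(k-1)(2^k-1)\,\eta,\qquad C\ge4-\int_0^{c_\mathrm f}ye^{y/2}dy=(4-2c_\mathrm f)\,e^{c_\mathrm f/2}.\tag{24}$$

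Whenever $\epsilon_\mathrm i<2T_\mathrm f$, the fixed-temperature solution therefore overshoots $f$, whatever the distribution below the cut. The parameters of Ref. [10] give $c_\mathrm f=0.48$. At a scattering length of 140 Bohr radii, the excess decays asymptotically with the time constant $4D/v^2\approx53$ s.

Unphysical features of the constant-coefficient model were already noted in the numerical study [11]. Equations (22) and (24) show that the conserving equation removes the overshoot even at constant $D$.

**Entropy.** Let $S=\int_0^\infty g\,[(1+n)\ln(1+n)-n\ln n]\,d\epsilon$. Its functional derivative is $g\psi$. For $t>\tau_\mathrm{ini}$ we write $S=T^k\Sigma(s)$. Partial integration with $[\ln(1+\nu)]'=-\nu\psi'$ and Eq. (13) gives

$$\Sigma=M_k\Big\langle\frac\psi x+\frac{\psi'}k\Big\rangle_k,\qquad \partial_s\Sigma=M_k\Big\langle h\Big[\psi'+(k-1)\frac\psi x\Big]\Big\rangle_k .$$

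The functions $h$, $\psi'$ and $\psi/x$ are nondecreasing. Chebyshev's inequality and Eq. (17) then yield

$$\frac{dS}{ds}\ge\frac{E}{(k+1)T}\,\langle h\rangle_k\Big\langle\psi'-\frac\psi x\Big\rangle_k>0 ,\tag{25}$$

where the last step uses the strict convexity of $\psi$.

For $t\le\tau_\mathrm{ini}$ we use the cut criterion of Karlin and Novikoff [17]. A nonzero change $\delta n$ that conserves $N$ and $E$ must change sign at least twice. Suppose that its signs are exactly $+,-,+$. Subtracting from $\psi$ its chord through the two points of sign change shows that $\int g\,\psi\,\delta n\,d\epsilon>0$.

In case C, $\partial_tn/|\partial_\epsilon n|$ is the sum of a linear function of $\epsilon$ and of $(\dot AT/A^2)(1-e^{-Ax})$. Since $\dot A<0$, it is strictly convex. Thus $\partial_tn$ has the signs $+,-,+$, and $S$ increases throughout the initiation stage as well.

In cases A and B we take $\delta n=n-n(\epsilon,0)$, which is positive above the cut. Below the cut it changes sign at most once, from $+$ to $-$, because $\partial_\epsilon\psi>1/T>1/T_\mathrm i$. Its signs are therefore $+,-,+$: atoms move both to the infrared and to the ultraviolet. Concavity of $S$ gives $S(t)-S(0)\ge\int g\,\psi\,\delta n\,d\epsilon>0$. For the sharp cut we have not shown that $S$ is also monotonic before $\tau_\mathrm{ini}$.

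**Application to potassium.** In case C we have $\rho=A^{1/(k+1)}$. For constant $\gamma$, the condensate fraction at $t\ge\tau_\mathrm{ini}$ and the initiation time are

$$\frac{N_\mathrm c(t)}N=1-(1-f)\Big[1-\Big(1-\frac1{A_\mathrm i}\Big)e^{-\gamma t}\Big]^{-1/(k+1)},\tag{26}$$

$$\tau_\mathrm{ini}=\frac1\gamma\,\ln\frac{1-1/A_\mathrm i}{1-(1-f)^{k+1}} .\tag{27}$$

For the box we set $k=3/2$. As in Ref. [10], we use $T_\mathrm i=130$ nK, $T_\mathrm f=32.5$ nK and the measured $f=0.40(5)$ [1], where the last two values specify $E$ and $N$. With $\delta=-A_\mathrm i\mu_\mathrm i/T_\mathrm i$ and $l_p=\mathrm{Li}_p(e^{-\delta})/\zeta(p)$, the conditions (3) at $t=0$ read

$$l_{3/2}\,l_{5/2}^{-1/3}=\frac{(T_\mathrm f/T_\mathrm i)^{2/3}}{1-f},\qquad A_\mathrm i=\Big(\frac{T_\mathrm i}{T_\mathrm f}\Big)^{5/3}l_{5/2}^{2/3}.\tag{28}$$

They leave no free parameter in the initial state. The values in Table 1 follow from the small-$\delta$ expansions

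$$\mathrm{Li}_{3/2}(e^{-\delta})\approx2.612-3.545\,\delta^{1/2}+1.460\,\delta-0.104\,\delta^2,$$

$$\mathrm{Li}_{5/2}(e^{-\delta})\approx1.341-2.612\,\delta+2.363\,\delta^{3/2}-0.730\,\delta^2 .$$

**Table 1.** Initial state and initiation time for $^{39}$K from Eqs. (27) and (28).

| $f$ | $\delta$ | $A_\mathrm i$ | $\mu_\mathrm i$ (nK) | $\gamma\,\tau_\mathrm{ini}$ |
|---|---|---|---|---|
| 0.35 | 0.141 | 8.74 | −2.1 | 0.295 |
| 0.40 | 0.099 | 9.09 | −1.4 | 0.210 |
| 0.45 | 0.061 | 9.43 | −0.85 | 0.142 |

The model thus gives $\gamma\tau_\mathrm{ini}=0.21(8)$ at every scattering length, where the uncertainty is that of $f$. In Ref. [10], two separate times were taken from the data, $\tau_\mathrm{ini}=130$ ms and $\tau_\mathrm{eq}\simeq600$ ms at 140 Bohr radii. Their ratio is 0.22.

This comparison identifies $\tau_\mathrm{eq}$ with $1/\gamma$, the time at which Eq. (26) reaches about three quarters of its final value. Since $\tau_\mathrm{eq}$ is only an estimate, the agreement is a consistency check. We have not fitted the individual data points.

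Solution (11) also contains the two apparent temperatures of Ref. [1]. The low-energy modes give $T_\mathrm{low}=T$, and the peak of the energy spectrum gives $T_\mathrm{peak}=T/A$. After the onset,

$$T_\mathrm{low}=T_\mathrm fA^{3/5},\qquad T_\mathrm{peak}=T_\mathrm fA^{-2/5}.$$

They approach $T_\mathrm f$ from opposite sides on the same time scale, as observed. In the fixed-temperature solution, by contrast, the residue of the pole equals $T_\mathrm f$ at every $t>0$. Eliminating $A$, we obtain two predictions that involve neither $\gamma$ nor $A_\mathrm i$:

$$T_\mathrm{low}^2\,T_\mathrm{peak}^3=T_\mathrm f^5,\qquad \frac{N_\mathrm c}{N}=1-(1-f)\frac{T_\mathrm f}{T_\mathrm{peak}} .\tag{29}$$

For $f=0.40$, condensation should begin at $T_\mathrm{peak}\approx20$ nK and $T_\mathrm{low}\approx70$ nK.

## 5 Conclusions

The NBDE remains exactly solvable when particle number and energy are both conserved and the diffusion coefficient depends on energy. Chemical potential and temperature become dynamical variables, and one solution covers the initiation stage and the growth of the condensate.

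For the three quenches considered, in a box or in a harmonic trap, we have proved that the onset time is unique and finite, that the condensate fraction rises without overshoot, and that the entropy increases during the growth. For a sharp cut the condensate fraction is given by two quadratures, with exact late-time asymptotics. For a smooth cut it is elementary, and the entropy increases at all times.

The restoring drift is a model assumption and has not been derived from the microscopic collision term. The rate $\gamma$, including its observed linear dependence on the scattering length [1], remains an input. The equation contains no phases, so it does not describe the buildup of coherence.

The relations (29) can be tested with time-resolved momentum distributions of the kind already recorded for $^{39}$K. Measurements at several quench depths would test the dependence of the initiation time (27) on $f$ and $A_\mathrm i$.
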